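\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\CF}{\mathop{\mathbf K}\limits_{n=1}^{\infty}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Multiple Limits beyond Absolute Summability]
{Continued Fractions with Multiple Limits beyond Absolute Summability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowman and Mc Laughlin showed that an absolutely summable perturbation of a
periodic continued fraction, whose characteristic roots are distinct roots of
unity, has numerators and denominators that converge in arithmetic
progressions. We replace absolute summability by a much weaker area condition,
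under which their conclusion holds if and only if four explicit series
converge. We also find exactly how much these series may oscillate.

We then let the roots vary on the unit circle, for complex perturbations $c_n$
that converge conditionally. The asymptotic formulas hold almost everywhere if
$\sum|c_n|^2\log(1/|c_n|)$ is finite. The continued fraction still diverges
almost everywhere if the logarithm is divided by $\log\log(1/|c_n|)$.

Finally, we show that both conditions are best possible. In particular, a
square summable perturbation of this kind can make the continued fraction
converge almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

A continued fraction may fail to converge and yet have approximants whose
behavior is known completely. The basic theorems of this kind ask that the
elements approach their limits quickly, and they take no account of
cancellation. In this paper we determine how far cancellation can take the
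place of speed.

We first fix notation. Let $\omega_1\ne\omega_2$ be numbers of modulus one and
put $\lambda=\omega_1/\omega_2$. Let $\{p_n\}$ and $\{q_n\}$ be complex
sequences, always with $q_n\neq\omega_1\omega_2$, and define
\begin{equation}\label{G}
G:=\CF\frac{-\omega_1\omega_2+q_n}{\omega_1+\omega_2+p_n}.
\end{equation}
Its canonical numerators and denominators are $P_n$ and $Q_n$. We call $G$
\emph{regular} if there are constants with $ab'-a'b\ne0$ such that
\begin{equation}\label{reg}
P_n=a\omega_1^n+a'\omega_2^n+o(1),\qquad
Q_n=b\omega_1^n+b'\omega_2^n+o(1).
\end{equation}
A regular continued fraction diverges, since its approximants are asymptotic
to a M\"obius image of $\lambda^n$. If $\omega_1^m=\omega_2^m=1$, then
\eqref{reg} says that $P_n$ and $Q_n$ converge in each residue class modulo
$m$. The number of limits of $G$, called its \emph{rank}, is then the order of
$\lambda$.

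Our starting point is the main theorem of Bowman and Mc Laughlin \cite{BM1}.
They proved it for roots of unity and removed that restriction in \cite{BM2}.

\begin{theorem}[Bowman and Mc Laughlin]\label{TBM}
If $\sum(|p_n|+|q_n|)<\infty$, then $G$ is regular.
\end{theorem}

This contains the Stern--Stolz theorem, and it shows that the first of the
continued fractions
\begin{equation}\label{two}
\CF\frac{-1}{1+q^n}\quad(|q|<1),\qquad\qquad
\CF\frac{-1}{1+n^{-s}e^{2\pi i\sqrt2\,n^2}},
\end{equation}
which is Ramanujan's, has three limits. It applies to the second only for
$s>1$. We will see that the second has three limits for every $s>1/2$.

\subsection{Continued fractions with multiple limits}

Divergence under the hypothesis of Theorem \ref{TBM} goes back to Gill
\cite{Gi} and Lorentzen \cite{Lo}. Glutsyuk \cite{Gl} showed that Gill's
condition is optimal as a condition on speed, so an improvement has to use more
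than the moduli of $p_n$ and $q_n$. Weaker hypotheses for recurrences and matrix
products have been studied by Kooman \cite{Ko} and Trench \cite{Tr}. The closest
to ours is that of Dudley and Norvai\v sa \cite{DN}, who construct product
integrals for paths of finite $s$-variation with $s<2$.

An \emph{interval} will be a finite nonempty set of consecutive positive
integers. For a sequence $x=\{x_n\}$ in a normed space, write
$x_J=\sum_{n\in J}x_n$. A \emph{tree} on $J$ is the family of intervals
obtained by splitting $J$ in two, splitting the parts in two, and so on until
only singletons remain; $J$ itself is included. Define
\[
\area(x;J):=\min\sum|x_{K'}|\,|x_{K''}|,
\]
where the sum is over the splittings $K=K'\cup K''$ of a tree on $J$, and the
minimum is over all such trees. A tree triangulates the polygon of partial sums,
which explains the name. Theorem \ref{TBM} asks that this polygon have finite
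length. Put
\[
u_n:=\bigl(p_n,\ q_n,\ (p_n+q_n/\omega_1)\lambda^n,\
(p_n+q_n/\omega_2)\lambda^{-n}\bigr)\in\mathbb C^4 .
\]

\begin{theorem}\label{TA}
Suppose that $\area(u;J)\to0$ as $\min J\to\infty$. Then $G$ is regular if and
only if $\sum u_n$ converges.
\end{theorem}

To check the hypothesis it is enough to count oscillations. Let $v_k(x)$ be the
supremum of $\min_i|x_{K_i}|$ over all choices of $k$ disjoint intervals
$K_1,\dots,K_k$. By Cauchy's criterion, $\sum u_n$ converges exactly when
$v_k(u)\to0$. The next theorem gives the rate that is needed for regularity.

\begin{theorem}\label{TV}
Fix $\omega_1$ and $\omega_2$.

(i) If $\sum_k v_k(u)^2<\infty$, then $G$ is regular.

(ii) If $a_k$ decreases to $0$ and $\sum a_k^2=\infty$, then there are
sequences $\{p_n\}$ and $\{q_n\}$ such that $v_k(u)\le a_k$ for all $k$ and $G$
converges in $\hat{\mathbb C}$.
\end{theorem}

Absolute summability gives $v_k(u)=O(1/k)$, so Theorem \ref{TBM} is a special
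case of (i). So is the case of finite $s$-variation with $s<2$, where
$v_k(u)=O(k^{-1/s})$.

\subsection{Perturbations that are nearly square summable}

Now fix the perturbation and let the roots vary. An equivalence transformation
reduces any given value of $\omega_1\omega_2$ to $1$, so we consider
\begin{equation}\label{Gt}
G(\theta):=\CF\frac{-1+q_n}{2\cos\theta+p_n},\qquad
\omega_1=e^{i\theta},\quad\omega_2=e^{-i\theta},\quad0<\theta<\pi .
\end{equation}

Problems of this type are familiar in spectral theory. Christ and Kiselev
\cite{CK} obtained asymptotics at almost every energy for Schr\"odinger
operators with potentials in $L^s$, $s<2$. For orthogonal polynomials on the unit
circle, a theorem of Menshov gives asymptotics almost everywhere when
\[
\sum|c_n|^2\Bigl(\log\frac1{|c_n|}\Bigr)^2
\Bigl(\log\log\frac1{|c_n|}\Bigr)^{2+\eps}<\infty;
\]
see \cite[\S1.4]{BN}. That argument uses an orthogonality measure, which is not
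available for complex $p_n$ and $q_n$. Lyons and Yang \cite{LY} showed that the
partial sums of a Fourier series form a geometric $2$-rough path almost
everywhere if $\sum|c_n|^2\log n<\infty$, and this property controls the
associated matrix products. In the other direction, Muscalu, Tao and Thiele
\cite{MTT} showed that the estimates of Christ and Kiselev fail at $s=2$, and
Denisov \cite{De} recently showed that the asymptotics on the unit circle can
fail everywhere for square summable coefficients.

We find the exact boundary for \eqref{Gt}. It turns out that regularity and
divergence have different boundaries. Put $L(t)=\log(20+1/t)$ and
\[
\Phi_1(t)=t^2L(t),\qquad\Phi_2(t)=\frac{t^2L(t)}{\log L(t)},\qquad
\Phi_1(0)=\Phi_2(0)=0.
\]
Write $p\in\ell^\Phi$ if $\sum\Phi(|p_n|)<\infty$.

\begin{theorem}\label{TE}
Suppose that $\sum p_n$ and $\sum q_n$ converge.

(i) If $p,q\in\ell^{\Phi_1}$, then $G(\theta)$ is regular for almost every
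$\theta$.

(ii) If $p,q\in\ell^{\Phi_2}$, then $G(\theta)$ diverges in $\hat{\mathbb C}$
for almost every $\theta$.
\end{theorem}

The two series in the hypothesis are the coordinates of $\sum u_n$ that do not
depend on $\theta$. The class $\ell^{\Phi_1}$ contains every $\ell^s$ with
$s<2$, and it is strictly larger than the classes of Menshov and of Lyons and
Yang.

\begin{theorem}\label{TS}
Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Phi(0)=0$.

(i) If $\liminf_{t\to0}\Phi(t)/\Phi_1(t)=0$, then there are real
$p,q\in\ell^\Phi\cap\ell^2$ such that $\sum p_nz^n$ and $\sum q_nz^n$ converge
uniformly on $|z|=1$, but $G(\theta)$ is regular for no $\theta$.

(ii) If $\liminf_{t\to0}\Phi(t)/\Phi_2(t)=0$, then there are complex
$p,q\in\ell^\Phi\cap\ell^2$ such that $\sum p_n$ and $\sum q_n$ converge and
$G(\theta)$ converges for almost every $\theta$.
\end{theorem}

Part (i) covers every $\theta$, including those that give roots of unity. It
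shows that square summability cannot replace the area condition in Theorem
\ref{TA}.

\section{A Test for Infinite Matrix Products}

In this section $x_n$ and $r_n$ belong to a Banach algebra with unit $I$ and
$|I|=1$. Products are taken from left to right. Let $v_k(x;J)$ be defined like
$v_k(x)$ using only subintervals of $J$, with value $0$ if $k>|J|$, and put
\[
V(x;J)=\sum_{k\ge1}v_k(x;J)^2.
\]

\begin{proposition}\label{P}
Let $\Pi_J=\prod_{n\in J}(I+x_n)$.

(i) If $|x_K|\le1/100$ and $\area(x;K)\le1/100$ for all intervals
$K\subset J$, then
\begin{equation}\label{basic}
|\Pi_J-I-x_J|\le16\area(x;J).
\end{equation}

(ii) Suppose that $\area(x;J)\to0$ as $\min J\to\infty$. Then $\Pi_J\to I$ if and
only if $x_J\to0$.

(iii) There are absolute constants $C,\delta_0>0$ such that, with
$\delta(J)=V(x;J)+\sum_{n\in J}|r_n|$,
\begin{align}
\Bigl|\prod_{n\in J}(I+x_n+r_n)-I\Bigr|&\le C\sqrt{\delta(J)}
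\quad\text{if }\delta(J)\le\delta_0,\label{small}\\
\Bigl|\prod_{n\in J}(I+x_n+r_n)\Bigr|&\le2e^{C\delta(J)}
\quad\text{in all cases.}\label{large}
\end{align}
\end{proposition}

The proof rests on two lemmas. They adapt Young's method of removing partition
points one at a time \cite{Yo}. For Stieltjes integrals, a refinement of
Young's theorem in a similar spirit is due to \L ochowski \cite{Lc}.

\begin{lemma}\label{merge}
Given a finite list of elements of the algebra, let $M\ge1$ bound the norms of
all products of consecutive members. Suppose that we repeatedly replace two
adjacent members $N',N''$ by one element $N$, at the cost $|N'N''-N|$. If the
total cost $c$ is at most $1/(2M)$, then the product of the whole list changes
by at most $4M^2c$.
\end{lemma}

\begin{proof}
Let $M_t$ be the largest norm of a product of consecutive members after $t$
steps, the empty product included. Let $c_t$ be the cost of the next step. That
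step changes any product containing $N'N''$ by at most $M_t^2c_t$. Hence
$M_{t+1}\le M_t(1+M_tc_t)$, and so $1/M_{t+1}\ge1/M_t-c_t$. It follows that
$M_t\le2M$ for all $t$, and the total change is at most $4M^2\sum c_t$.
\end{proof}

\begin{lemma}\label{tree}
Put $x_K^*=v_1(x;K)$. For every tree $\mathcal T$ on $J$,
\[
\tfrac12\area(x;J)\le V(x;J)\le\sum_{K\in\mathcal T}(x_K^*)^2 .
\]
\end{lemma}

\begin{proof}
A partition of $J$ into $k\ge2$ intervals contains $\lfloor k/2\rfloor$
disjoint pairs of neighbors. In at least one pair both sums have norm at most
$v_{\lfloor k/2\rfloor}(x;J)$. Start from the singletons and always join such a
pair. This produces a tree and proves the first inequality.

For the second, assign to each subinterval of $J$ the smallest member $K$ of
$\mathcal T$ that contains it. Either $K$ is a singleton, or the subinterval
contains the two integers between which $K$ is split. Disjoint subintervals are
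therefore assigned distinct members. Thus $v_k(x;J)$ is at most the $k$-th
largest of the numbers $x_K^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Replacing $I+x_{K'}$ and $I+x_{K''}$ by $I+x_{K'\cup K''}$ costs at most
$|x_{K'}||x_{K''}|$. Apply Lemma \ref{merge} along an optimal tree. It shows
that \eqref{basic} holds whenever $\area(x;J)\le1/4$ and $|\Pi_K|\le2$ for all
$K\subset J$.

We prove (i) by induction on $|J|$. Proper subintervals satisfy
$|\Pi_K|\le1.17$, so that $|\Pi_J|\le1.17\cdot1.01<2$, and the preceding
observation applies. In (ii), either of the two conditions now gives
\eqref{basic} for large $\min J$, and \eqref{basic} gives the other.

For (iii), note that $v_{2k-1}(x+r;J)\le v_k(x;J)+v_k(r;J)$ and
$v_k(r;J)\le k^{-1}\sum_J|r_n|$. Hence $V(x+r;J)\le7\delta(J)$ if
$\delta(J)\le1$, and \eqref{small} follows from (i) and Lemma \ref{tree}.
Decrease $\delta_0$ so that the right side of \eqref{small} is at most $1$.

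We have $V(x;J)=\int_0^\infty2tN(t)\,dt$, where $N(t)$ is the largest number of
disjoint intervals $K\subset J$ with $|x_K|>t$. So $\delta$ is superadditive.
Cut $J$, starting from the left, into shortest pieces $K$ with
$\delta(K)>\delta_0$, and a remainder. The product over the remainder has norm
at most $2$. Separating the last factor, we see that the product over a piece
has norm at most $2(1+\sqrt{\delta(K)}+\delta(K))$. Since $\delta(K)>\delta_0$,
this is at most $e^{C\delta(K)}$ after $C$ is enlarged. This gives
\eqref{large}.
\end{proof}

\section{Multiple Limits without Absolute Summability}

The sequences $P_n$ and $Q_n$ are independent solutions of
\[
y_n=(\omega_1+\omega_2+p_n)y_{n-1}+(-\omega_1\omega_2+q_n)y_{n-2},\qquad n\ge1.
\]
For any solution define $\alpha_n$ and $\beta_n$, $n\ge0$, by
\[
y_n=\alpha_n\omega_1^{n+1}+\beta_n\omega_2^{n+1},\qquad
y_{n-1}=\alpha_n\omega_1^{n}+\beta_n\omega_2^{n}.
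\]
Put $\kappa=1/(\omega_1-\omega_2)$, $s_n=p_n+q_n/\omega_1$ and
$t_n=p_n+q_n/\omega_2$. The recurrence becomes
\begin{equation}\label{X}
(\alpha_n,\beta_n)=(\alpha_{n-1},\beta_{n-1})(I+X_n),\qquad
X_n=\kappa\begin{pmatrix}s_n&-s_n\lambda^n\\ t_n\lambda^{-n}&-t_n\end{pmatrix},
\end{equation}
and $\det(I+X_n)=1-q_n/(\omega_1\omega_2)\ne0$.

Let $T_n$ be the invertible matrix whose first row is $(\alpha_n,\beta_n)$ for
$y=Q$ and whose second row is the same vector for $y=P$. Then $G$ is regular if
and only if $T_n$ has an invertible limit. This in turn is equivalent to
\begin{equation}\label{cauchy}
\prod_{n\in J}(I+X_n)\to I\qquad\text{as }\min J\to\infty,
\end{equation}
since \eqref{cauchy} makes $T_n$ and $T_n^{-1}$ bounded and $T_n$ Cauchy.

\begin{proof}[Proof of Theorem \ref{TA}]
The matrix $X_n$ is the image of $u_n$ under a linear bijection that does not
depend on $n$. The result follows from Proposition \ref{P}(ii) and
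\eqref{cauchy}.
\end{proof}

To construct convergent continued fractions we use the following coordinates.
Let the rows $(\alpha,\beta)$ and $(\alpha',\beta')$ of $T$ represent two
solutions $y$ and $y'$ at the index $n$, with $\alpha\ne0$. Put
$f=\alpha'/\alpha$, $g=\det T/\alpha^2$ and $\rho=\beta/\alpha$. Then
\begin{equation}\label{ratio}
\frac{y_n'}{y_n}=f+\frac{g}{\lambda^{n+1}+\rho}.
\end{equation}
If $T$ is replaced by $TB$ and $D:=B_{11}+\rho B_{21}\ne0$, then
\begin{equation}\label{update}
\alpha\mapsto\alpha D,\quad f\mapsto f+\frac{gB_{21}}D,\quad
g\mapsto\frac{g\det B}{D^2},\quad\rho\mapsto\frac{B_{12}+\rho B_{22}}D .
\end{equation}
We also write
$E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$E'=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.

\begin{proof}[Proof of Theorem \ref{TV}]
(i) Since $v_k(u)\to0$, the series $\sum u_n$ converges, and so $v_1(u;J)\to0$
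as $\min J\to\infty$. As $v_k(u;J)\le\min\{v_k(u),v_1(u;J)\}$, dominated
convergence gives $V(u;J)\to0$. Now use Lemma \ref{tree} and Theorem \ref{TA}.

(ii) Because $\lambda\ne1$, the map
$(p_n,q_n,p_{n+1},q_{n+1})\mapsto X_n+X_{n+1}$ is a linear bijection onto the
$2\times2$ matrices, and its inverse is bounded independently of $n$. A
\emph{loop of size $b$} consists of $4M$ consecutive pairs of indices. The first
$M$ pairs each have sum $bE/M$, and the next three groups of $M$ have sums
$bE'/M$, $-bE/M$ and $-bE'/M$. Within a loop $X_n=O(b/M)$ and $\sum X_n=0$.
Expanding the product over the loop gives
\[
B=I+b^2(EE'-E'E)+O(b^2/M+b^3).
\]
Fix $M$ so large that, for small $b$, we have $B=I+b^2(\diag(1,-1)+R)$ with all
$|R_{ij}|\le1/10$.

Concatenate loops of sizes $b_i=\eps a_{8Mi}$, where $\eps$ is small. By
monotonicity $\sum b_i^2=\infty$. Among any $k$ disjoint intervals, one meets
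only loops numbered $i=\lceil k/(8M)\rceil$ or higher. Complete loops contribute
nothing to its sum, so $v_k(u)\le Cb_i\le a_k$.

Take the two solutions for which $T=I$ at $n=0$. Suppose that $|\rho|\le1/4$ at
the start of a loop of size $b$. Then
\[
|D|\ge1+\tfrac78b^2,\qquad|B_{12}+\rho B_{22}|\le\tfrac14,\qquad
|\det B|\le1+\tfrac78b^2 .
\]
By \eqref{update}, $|\rho|\le1/4$ at the end of the loop, $|g|$ is divided by at
least $1+\frac78b^2$, and $f$ moves by no more than the decrease in $|g|$. Thus
$g\to0$ and $f$ converges along the ends of the loops. Partial products within
the $i$-th loop are $I+O(b_i)$, so \eqref{ratio} shows that $y_n'/y_n$
converges. Finally, $P_n/Q_n$ is a fixed M\"obius image of $y'_n/y_n$.
\end{proof}

The formulas of \cite{BM1} remain valid in this generality.

\begin{corollary}\label{C1}
Let $\omega_1^m=\omega_2^m=1$. Suppose that $\sum u_n$ converges and
$\area(u;J)\to0$, as is the case when $\sum v_k(u)^2<\infty$. Then
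$A_i=\lim_kP_{mk+i}$ and $B_i=\lim_kQ_{mk+i}$ exist and are linear combinations
of $\omega_1^i$ and $\omega_2^i$. Moreover,
\[
A_iB_j-A_jB_i=-(\omega_1\omega_2)^{j+1}
\frac{\omega_1^{i-j}-\omega_2^{i-j}}{\omega_1-\omega_2}
\prod_{n=1}^\infty\Bigl(1-\frac{q_n}{\omega_1\omega_2}\Bigr),
\]
and the rank of $G$ is the order of $\lambda$.
\end{corollary}

\begin{proof}
By \eqref{reg}, the left side is
$(ab'-a'b)(\omega_1^i\omega_2^j-\omega_1^j\omega_2^i)$, which vanishes exactly
when $\lambda^{i-j}=1$. The value of $ab'-a'b$, and the convergence of the
product, follow on inserting \eqref{reg} in
$P_nQ_{n-1}-P_{n-1}Q_n=-\prod_{k\le n}(\omega_1\omega_2-q_k)$.
\end{proof}

\begin{example}
Let $p_n=n^{-s}e^{2\pi i\sqrt2\,n^2}$ with $s>1/2$, and let $q_n=0$. Then $G$ is
regular for every pair $\omega_1\neq\omega_2$. In particular, the second
continued fraction in \eqref{two} has rank three.
\end{example}

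\begin{proof}
Fix $1/2<\sigma<s$. Since $\sqrt2$ has bounded partial quotients, Weyl's
inequality gives $\sum_{n\in K}e^{2\pi i\sqrt2\,n^2}z^n=O(|K|^\sigma)$,
uniformly in $K$ and $|z|=1$. By partial summation,
$u_K^*=O((\min K)^{-s}|K|^\sigma)$. Take the tree on $[1,2^N)$ that consists of
the intervals $[2^j,2^N)$ and the dyadic intervals $[k2^j,(k+1)2^j)$ with
$k\ge1$. For these, $u_K^*$ is $O(2^{j(\sigma-s)})$ and
$O(k^{-s}2^{j(\sigma-s)})$ respectively. By Lemma \ref{tree}, $V(u;[1,2^N))$ is
bounded in $N$, and Theorem \ref{TV}(i) applies.
\end{proof}

\section{Perturbations That Are Nearly Square Summable}

Integrals in this section are over the unit circle, and
$\|h\|_{1,\infty}=\sup_{t>0}t\,|\{|h|>t\}|$. We use three classical
inequalities, each with an absolute constant.

\begin{itemize}
\item[(A)] (Carleson \cite{Ca}, Hunt \cite{Hu}) If the $c_n$ lie in a Hilbert
space, then
$\int\max_{K\subset J}|\sum_{n\in K}c_nz^n|^2\le C\sum_{n\in J}|c_n|^2$. This
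follows from the scalar case by summing over coordinates.
\item[(B)] (Kolmogorov; see \cite{BCP} for vector values) Let $\mathcal P_+$ and
$\mathcal P_-$ be the projections onto positive and negative powers of $z$. Then
$\|\mathcal P_\pm h\|_{1,\infty}\le C\|h\|_1$ for trigonometric polynomials $h$
with values in a Hilbert space.
\item[(C)] (Stein and Weiss \cite{SW})
$\|\sum_{i=1}^N|h_i|\,\|_{1,\infty}\le C(1+\log N)\sum_{i=1}^N\|h_i\|_{1,\infty}$.
\end{itemize}

Like Christ and Kiselev, we choose a tree adapted to the size of the
coefficients. The one we need is the alphabetic code of Gilbert and Moore
\cite{GM}. The \emph{depth} of a member of a tree on $J$ is the number of
splittings that lead to it from $J$.

\begin{lemma}\label{code}
If $w_n>0$ and $\sum_{n\in J}w_n^2\le1$, there is a tree on $J$ in which each
singleton $\{n\}$ has depth $d_n\le2+\log_2(1/w_n^2)$.
\end{lemma}

\begin{proof}
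Lay segments of lengths $w_n^2$ end to end in $[0,1]$ and mark their midpoints.
Bisect $[0,1)$ repeatedly, and record the bisections that separate marks. The
$n$-th mark is farther than $w_n^2/2$ from the others, so it is alone after
$\lceil\log_2(2/w_n^2)\rceil$ bisections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TE}]
We first remove the diagonal of $X_n$. Fix a compact interval
$\Theta\subset(0,\pi)$, on which constants may depend. Let $\mathcal A$ be the
Sobolev space $H^1(\Theta)$ of $2\times2$ matrix functions of $\theta$, normed by
the operator norm of left multiplication. It is a Banach algebra with $|I|=1$,
and evaluation at a point is continuous. Its norm is equivalent to a Hilbert
norm, so (A) and (B) apply to it.

Treat $z=\lambda$ in \eqref{X} as a variable independent of $\theta$, so that
\[
X_n=\Delta_n-\kappa s_nEz^n+\kappa t_nE'z^{-n}\in\mathcal A,\qquad
\Delta_n=\kappa\diag(s_n,-t_n).
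\]
By hypothesis $D_n=\exp(\Delta_1+\dots+\Delta_n)$ and $D_n^{-1}$ converge in
$\mathcal A$. With $w_n=\max\{|p_n|,|q_n|,2^{-n}\}$, we have
\[
D_{n-1}(I+X_n)D_n^{-1}=I+Y_n+r_n,\qquad Y_n=U_nz^n+W_nz^{-n}.
\]
Here $U_n$ is strictly upper triangular and $W_n$ is strictly lower triangular.
Both are $O(w_n)$ and independent of $z$, while $r_n=O(w_n^2)$ uniformly in $z$.
Put $\Pi_J(z)=\prod_{n\in J}(I+Y_n+r_n)$. A statement in $\mathcal A$ that holds
for almost every $z$ may be evaluated at $z=e^{2i\theta}$ and $\theta$, for
almost every $\theta\in\Theta$.

Write $m(K)=\sum_{n\in K}w_n^2$. Let $\min J$ be so large that $m(J)\le1$, and
let $\mathcal T$ be the tree of Lemma \ref{code}, so that $d_n+1=O(L(w_n))$. Put
\[
\mathbf U_K=\sum_{n\in K}U_nz^n,\quad\mathbf W_K=\sum_{n\in K}W_nz^{-n},\quad
S_K=\max_{K'\subset K}(|\mathbf U_{K'}|+|\mathbf W_{K'}|).
\]
By (A), $\int S_K^2\le Cm(K)$.

(i) Lemma \ref{tree} gives
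\begin{equation}\label{entropy}
\int V(Y;J)\le C\sum_{K\in\mathcal T}m(K)=C\sum_{n\in J}(d_n+1)w_n^2
\le C'\sum_{n\in J}\Phi_1(w_n).
\end{equation}
The functions $\sup_{N'}V(Y;[N,N'])$ decrease with $N$, and by \eqref{entropy}
and monotone convergence their integrals tend to $0$. They therefore tend to $0$
almost everywhere. By \eqref{small}, $\Pi_J(z)\to I$ for almost every $z$, and
\eqref{cauchy} follows for almost every $\theta$.

(ii) Now the right side of \eqref{entropy} need not be small. We show that
$\Pi_J\to I$ in measure. As in the theory of rough paths \cite{Ly}, we keep the
terms of second order. Put
\[
R_K=\sum_{n\in K}r_n+\sum_{\substack{n,n'\in K\\ n<n'}}Y_nY_{n'},\qquad
N_K=I+Y_K+R_K .
\]
For a splitting $K=K'\cup K''$ we have
\begin{equation}\label{defect}
N_{K'}N_{K''}-N_K=Y_{K'}R_{K''}+R_{K'}Y_{K''}+R_{K'}R_{K''}.
\end{equation}
Since $U_nU_{n'}=W_nW_{n'}=0$,
\begin{equation}\label{riesz}
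R_K=\mathcal P_-(\mathbf U_K\mathbf W_K)+\mathcal P_+(\mathbf W_K\mathbf U_K)
+O(m(K)).
\end{equation}

For $k\ge0$, let $\mathcal G_k$ consist of the members of $\mathcal T$ with depth
in $[2^k-1,2^{k+1}-1)$, and let $\mathcal L_k$ consist of those with depth exactly
$2^k-1$. Put $m_k=\sum_{K\in\mathcal L_k}m(K)$. Then
$\sum_{K\in\mathcal G_k}m(K)\le2^km_k$, and
\begin{equation}\label{H}
\sum_k\frac{2^km_k}{k+1}=\sum_{n\in J}w_n^2\sum_{2^k\le d_n+1}\frac{2^k}{k+1}
\le CH,\qquad H:=\sum_{n\in J}\Phi_2(w_n).
\end{equation}
Define
\[
e_k=\sum_{K\in\mathcal G_k}S_K^2,\qquad
a_k=\Bigl(\sum_{K\in\mathcal G_k}|R_K|^2\Bigr)^{1/2},\qquad
b_k=\sum_{K\in\mathcal L_k}|R_K|.
\]
First, $\int e_k\le C2^km_k$. Next, (B) and \eqref{riesz} give
$\|R_K\|_{1,\infty}\le Cm(K)$. As $\mathcal L_k$ has fewer than $2^{2^k}$ members,
(C) gives $\|b_k\|_{1,\infty}\le C2^km_k$. Finally, apply (B) in the direct sum of
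copies of $\mathcal A$ indexed by $\mathcal G_k$. Each member of $\mathcal G_k$
lies in a member of $\mathcal L_k$, so
\begin{align*}
\|a_k\|_{1,\infty}&\le C\int\Bigl(\sum_{\mathcal G_k}S_K^4\Bigr)^{1/2}
+C\Bigl(\sum_{\mathcal G_k}m(K)^2\Bigr)^{1/2}\\
&\le C\int\Bigl(\sum_{\mathcal L_k}S_K^2\Bigr)^{1/2}e_k^{1/2}+C2^{k/2}m_k
\le C'2^{k/2}m_k .
\end{align*}
Let $\eps>0$ be small. These three bounds and \eqref{H} show that, outside a set
of measure $O(H/\eps)$,
\begin{equation}\label{good}
\sum_{i\ge0}\frac{e_i}{i+1}\le\eps,\qquad b_k\le\eps(k+1),\qquad
a_k\le\eps(k+1)2^{-k/2}\quad(k\ge0).
\end{equation}

Fix $z$ satisfying \eqref{good}, and assume that $\min J$ is so large that
$\sum_J|r_n|\le\eps$. Let $\mathcal Q_k$ be the partition of $J$ formed by
$\mathcal L_k$ and the singletons of smaller depth. Put
$F_k=\prod_{K\in\mathcal Q_k}N_K$. Then $F_0=N_J=I+O(\sqrt\eps)$, and
$F_k=\Pi_J$ for large $k$.

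The members of $\mathcal T$ of depth at most $2^{k+1}-1$ form a tree on the list
$\{Y_K\}_{K\in\mathcal Q_{k+1}}$. By Lemma \ref{tree}, this list has
$V\le e_0+\dots+e_{k+1}\le\eps(k+2)$. Also
$\sum_{\mathcal Q_{k+1}}|R_K|\le b_{k+1}+\eps$. By \eqref{large}, all products of
consecutive members of $\{N_K\}_{K\in\mathcal Q_{k+1}}$ are bounded by
\[
2e^{3C\eps(k+2)}\le M:=4\cdot2^{k/8},
\]
provided that $\eps$ is small. By \eqref{defect} and the Cauchy--Schwarz
inequality, passing from $\mathcal Q_{k+1}$ to $\mathcal Q_k$ along $\mathcal T$
costs at most
\[
(e_k+e_{k+1})^{1/2}(a_k+a_{k+1})+(a_k+a_{k+1})^2\le C\eps(k+1)^22^{-k/2}.
\]
For small $\eps$ this is less than $1/(2M)$ for every $k$. Lemma \ref{merge}
gives $|F_{k+1}-F_k|\le C\eps(k+1)^22^{-k/4}$, and summation gives
$\Pi_J=I+O(\sqrt\eps)$. Since $H\to0$ as $\min J\to\infty$, we have proved that
$\Pi_J\to I$ in measure.

Choose $n_1<n_2<\cdots$ so that $|\Pi_{(n_i,n_{i+1}]}-I|\le2^{-i}$ outside a set
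of measure $2^{-i}$. By the Borel--Cantelli lemma, $T_{n_i}$ has an invertible
limit for almost every $\theta\in\Theta$. The approximants of orders $n_i$ and
$n_i-1$ are the images of $\lambda^{n_i+1}$ and $\lambda^{n_i}$ under the
M\"obius map determined by $T_{n_i}$. Their chordal distance is therefore bounded
away from $0$, and $G(\theta)$ diverges.
\end{proof}

There is also a version in which the roots stay fixed and the perturbation is
rotated. It concerns continued fractions like Ramanujan's on the boundary of the
unit disc.

\begin{corollary}\label{C2}
Let $p,q\in\ell^{\Phi_1}$. For almost every $z$ with $|z|=1$, and for all pairs of
distinct roots of unity simultaneously, the continued fraction
\[
\CF\frac{-\omega_1\omega_2+q_nz^n}{\omega_1+\omega_2+p_nz^n}
\]
is regular and has rank equal to the order of $\omega_1/\omega_2$.
\end{corollary}

\begin{proof}
There are countably many pairs, so fix one. The vector $u_n$ is replaced by
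$u_nz^n$, and \eqref{entropy} holds with this in place of $Y_n$. Hence
$V(\{u_nz^n\};J)\to0$ for almost every $z$. Lemma \ref{tree} and Theorem
\ref{TA} complete the proof.
\end{proof}

\section{Constructing Counterexamples from Wave Packets}

We now prove Theorem \ref{TS}. A train of wave packets with slowly increasing
frequencies produces a logarithmically large term of second order. This is the
mechanism in \cite{MTT} and \cite{De}, and part (i) is a quantitative form of it.
For part (ii) we make the large term real and use it to amplify a second, much
weaker, effect.

Put $\omega=e^{i\theta}$, so that $\lambda=\omega^2$ and
$\kappa=1/(2i\sin\theta)$. Combine the two perturbations into one sequence by
$c_{2n}=p_n$ and $c_{2n-1}=q_n$. Then $X_n=Z_{2n-1}+Z_{2n}$, where
\[
Z_m=\kappa c_m\begin{pmatrix}\omega^{-\iota(m)}&-\omega^m\\
\omega^{-m}&-\omega^{\iota(m)}\end{pmatrix},\qquad\iota(m)=\frac{1-(-1)^m}2 .
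\]

Let $\ell$ be a large integer. The \emph{packet} with envelope
$b\in C_c^\infty(\mathbb R)$, center $m_0$ and frequency $\xi$ is the sequence
$c_{m_0+k}=\ell^{-1}b(k/\ell)e^{-ik\xi}$. Put $\hat b(d)=\int b(t)e^{idt}dt$. For
$|\varphi|\le\pi$, partial summation and Poisson summation give
\begin{equation}\label{packet}
\begin{aligned}
\frac1\ell\sum_{k_1\le k\le k_2}b(k/\ell)e^{ik\varphi}
&=O\Bigl(\frac1{1+\ell|\varphi|}\Bigr),\\
\frac1\ell\sum_{k\in\mathbb Z}b(k/\ell)e^{ik\varphi}
&=\hat b(\ell\varphi)+O(\ell^{-2}).
\end{aligned}
\end{equation}
Suppose that on some interval $\sum|X_n|=O(1)$ and all sums $X_K$ have norm at
most $\sigma$. Then
\begin{equation}\label{expand}
\prod(I+X_n)=I+\sum X_n+\sum_{n<n'}X_nX_{n'}+O(\sigma^2).
\end{equation}
Indeed, summing first over the two outer indices bounds the terms of degree
$k\ge3$ by $\sigma^2(\sum|X_n|)^{k-2}/(k-2)!$.

Fix a small $a>0$, and let $\theta\in\Theta:=[2a,\pi-2a]$. Let $j$ run over the
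integers with $\xi_j:=j/\ell\in[a,\pi-a]$, and put
\[
d_j=\ell\theta-j,\qquad\chi_j=\ell^{-1}+(1+|d_j|)^{-2},
\]
so that $\sum\chi_j=O(1)$. Implied constants may depend on $a$ and on the fixed
functions used. They do not depend on $\ell$, $j$, $\theta$, the amplitudes
$\eta$ and $\delta$ below, or the centers of the packets.

Fix a real $\psi\in C_c^\infty(\mathbb R)$ with $\int\psi^2=1/2$. For
$0<\eta\le1$ and $\zeta\in\{1,i\}$, the $j$-th \emph{carrier} is
\[
c_{m_0+k}=2\eta\sin\xi_j\,\ell^{-1}\psi(k/\ell)
\bigl(e^{-ik\xi_j}+\zeta e^{ik\xi_j}\bigr).
\]
Put $\gamma=-i\zeta\eta^2$. Let $\tau_j=\gamma/(2d_j)$ if $|d_j|\ge1$, and
$\tau_j=0$ otherwise.

\begin{lemma}\label{carrier}
The product of the matrices $I+X_n$ over the $j$-th carrier is
\[
C_j=\diag(e^{\tau_j},e^{-\tau_j})+O(\eta\chi_j).
\]
Moreover,
\begin{equation}\label{mu}
\mu_j:=\exp\sum_{j'\le j}\tau_{j'}
=\Bigl(\frac{\ell}{1+|d_j|}\Bigr)^{\gamma/2}\bigl(1+O(\eta^2)\bigr).
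\end{equation}
\end{lemma}

\begin{proof}
We have $\sum|X_n|=O(\eta)$, which settles the case $|d_j|<1$. Let $|d_j|\ge1$ and
$\varphi=\theta-\xi_j=d_j/\ell$. The $(1,2)$ entry of $Z_m$ contains a term in
$e^{ik\varphi}$, and the $(2,1)$ entry contains a term in $e^{-ik\varphi}$. Call
these two terms resonant. All other terms have frequencies $\pm\xi_j$,
$\pi\pm\xi_j$ or $\pm(\theta+\xi_j)$, which are at distance at least $a$ from
$2\pi\mathbb Z$. By \eqref{packet}, their sums over intervals are $O(\eta/\ell)$.

It follows that in \eqref{expand} the linear term is $O(\eta\chi_j)$ and
$\sigma^2=O(\eta^2\chi_j)$. In the quadratic term we may replace the $X_n$ by the
$Z_m$, and discard every product with a nonresonant factor, with error
$O(\eta^2/\ell)$. What remains is
\[
\zeta\eta^2\frac{\sin^2\xi_j}{\sin^2\theta}\diag(\Gamma,\overline\Gamma),\qquad
\Gamma=\frac1\ell\sum_{r\ge1}\Psi_re^{-ir\varphi},
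\]
where $\Psi_r=\ell^{-1}\sum_k\psi(k/\ell)\psi((k+r)/\ell)$. Now
$\Psi_1=1/2+O(1/\ell)$, the first and second differences of $\Psi_r$ are
$O(\ell^{-1})$ and $O(\ell^{-2})$, and $\Psi_r=0$ for $r>C\ell$. Two summations by
parts give
\[
\Gamma=\frac{\Psi_1}{\ell(e^{i\varphi}-1)}+O(d_j^{-2})=\frac1{2id_j}+O(\chi_j).
\]
Since $\sin^2\xi_j/\sin^2\theta=1+O(|d_j|/\ell)$, the formula for $C_j$ follows.

The numbers $d_j$ decrease in unit steps from a value comparable to $\ell$.
Summing the harmonic series gives \eqref{mu}.
\end{proof}

We will measure the size of a block of coefficients by the following
observation.

\begin{lemma}\label{size}
Let $\liminf_{t\to0}\Phi(t)/\Phi_\nu(t)=0$, where $\nu=1$ or $2$. Suppose that for
each large $\ell$ we have a block with $O(\ell^2)$ nonzero terms, each of modulus
at most
\[
\frac{C_0}{\ell}\Bigl(\frac1{\log\ell}\Bigr)^{1/2}\quad(\nu=1),\qquad
\frac{C_0}{\ell}\Bigl(\frac{\log\log\ell}{\log\ell}\Bigr)^{1/2}\quad(\nu=2).
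\]
Then $\liminf_{\ell\to\infty}\sum(\Phi(|c_m|)+|c_m|^2)=0$.
\end{lemma}

\begin{proof}
Clearly $\sum|c_m|^2\to0$. Given a small $t$, take
$\ell=\lceil2C_0\Phi_\nu(t)^{-1/2}\rceil$. Then $\log\ell\sim L(t)$, so every
$|c_m|\le t$. Hence
$\sum\Phi(|c_m|)=O(\ell^2\Phi(t))=O(\Phi(t)/\Phi_\nu(t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TS}(i)]
Take $\zeta=1$ and $\eta^2=1/\log\ell$. Form a block by placing the carriers, which
are real, on disjoint intervals in order of increasing $j$. The $\tau_j$ are purely
imaginary, so by Lemma \ref{carrier} the product up to the $j$-th carrier is
$\diag(\mu_j,\mu_j^{-1})+O(\eta)$. For each $\theta\in\Theta$ there is a $j$ with
$|d_j|\le1$, and then $\mu_j=e^{-i/2}+O(\eta^2)$. Thus, for large $\ell$, some
partial product of the block is at distance at least $1/4$ from $I$.

The sum of $c_mz^m$ over any subinterval of the block is $O(\eta)$, uniformly for
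$|z|=1$. Indeed, the complete carriers contribute $O(\eta)$ in all, by
\eqref{packet} and the decay of $\hat\psi$, and at most two carriers are
incomplete.

Now concatenate such blocks for $k=2,3,\dots$, using $a=1/k$ in the $k$-th. By
Lemma \ref{size}, $\ell$ can be chosen so that these subinterval sums and
$\sum(\Phi(|c_m|)+|c_m|^2)$ are all less than $2^{-k}$. Then $\sum c_mz^m$ converges
uniformly, and so do its even and odd parts. But \eqref{cauchy} fails for every
$\theta\in(0,\pi)$.
\end{proof}

For part (ii) we show that an arbitrarily small block can imitate a prescribed
triangular matrix. The use of $F(\omega^\Delta)$ below, to imitate a function by
means of distant frequencies, is a device from Menshov's representation theory;
see \cite{KO}.

\begin{lemma}\label{block}
Let $\liminf_{t\to0}\Phi(t)/\Phi_2(t)=0$. Let $h$ be continuous on $[0,\pi]$, let
$0<\eps<1/10$, and let $\varsigma\in\{0,1\}$. There is an interval $J=[N_0,N)$, with
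$N_0$ prescribed, and there are values $p_n,q_n$ for $n\in J$, such that:

(a) $\sum(\Phi(|c_m|)+|c_m|^2)<\eps$, and $|p_K|,|q_K|<\eps$ for all intervals
$K\subset J$.

\noindent Further, for all $\theta$ outside a set of measure $\eps$:

(b) each entry of $\prod_{n\in J}(I+X_n)$ is within $\eps$ of the corresponding
entry of $I+h(\theta)\lambda^{\varsigma N}E$;

(c) the product $B$ over any initial segment of $J$ satisfies $|B_{11}|\ge1/2$ and
\[
|B_{21}|\le\eps|B_{11}|,\qquad|B_{22}|\le2|B_{11}|,\qquad
|B_{12}|\le(2|h(\theta)|+\eps)|B_{11}|.
\]
\end{lemma}

\begin{proof}
Take $a=\eps/16$ and $\eps'=\eps/(10+10\max|h|)$. By Runge's theorem, applied to
$1/w$, there is a polynomial $F(w)=\sum_{\nu\ge1}F_\nu w^\nu$ with $|F-1|<\eps'$ on
the unit circle outside an arc of length $\eps'$. Let $\|F\|$ be its maximum modulus
on the circle. Fourier transforms of functions in $C_c^\infty$ are dense in
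$L^1(\mathbb R)$, so we may choose an envelope $b$ with
$\|\hat b-\mathbf 1_{[0,1]}\|_1<\eps'^2/\|F\|$.

Let $0<\vartheta<1$ be a small constant, and define $\eta>0$ and $\delta$ by
\[
\eta\,\ell^{\eta^2}=\vartheta,\qquad\delta=\ell^{-\eta^2}=\eta/\vartheta .
\]
For large $\ell$ we have $\eta^2\le\log\log\ell/\log\ell$. Hence $\delta\to0$ and
$\delta\ge1/\ell$. Below, implied constants do not depend on $\vartheta$, and $o(1)$
refers to $\ell\to\infty$ with $\vartheta$ fixed, uniformly on $\Theta$.

We use carriers with $\zeta=i$, so that $\gamma=\eta^2$. After the $j$-th carrier,
and before the next, we put the $j$-th \emph{signal}. It has one packet for each
$1\le\nu\le\deg F$, with envelope $b$, frequency $\xi_j$ and center
$2\varsigma N+\nu\Delta_j$, multiplied by
\[
-2i\sin\xi_j\,h(\xi_j)\,\delta F_\nu .
\]
The integers $\Delta_j$ satisfy $|\Delta_j|\ge2\pi\ell$. If $\varsigma=0$, they are
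positive and increase rapidly with $j$. If $\varsigma=1$, they are negative and
$|\Delta_j|$ increases rapidly as $j$ decreases. In either case $N$ is then taken
large. This leaves room to place all the carriers and signal packets on disjoint
intervals, in the required order. The remaining $c_m$ are zero.

In a signal only the $(1,2)$ entry is resonant, and $E^2=0$. So for each of its
packets the quadratic term in \eqref{expand} is $O(\delta^2/\ell)$, while
$\sigma^2=O(\delta^2\chi_j)$. By \eqref{packet}, the product over the $j$-th signal
is
\[
H_j=I+\delta y_jE+\begin{pmatrix}O(\delta\chi_j)&O(\delta^2\chi_j)\\
O(\delta\chi_j)&O(\delta\chi_j)\end{pmatrix},
\]
where
\[
y_j=\lambda^{\varsigma N}\frac{\sin\xi_j}{\sin\theta}\,h(\xi_j)\,
F(\omega^{\Delta_j})\,\hat b(d_j).
\]
Let $\mathcal D_j=\diag(\mu_j,\mu_j^{-1})$, with $\mathcal D=I$ before the first
carrier. By \eqref{mu}, $1-o(1)\le\mu_j^2=O(1/\delta)$. Therefore
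\[
\mathcal D_{j-1}C_j\mathcal D_j^{-1}=I+O(\vartheta\chi_j),\qquad
\mathcal D_jH_j\mathcal D_j^{-1}=I+\delta\mu_j^2y_jE+O(\delta\chi_j).
\]
Since $\sum\chi_j$ and $\sum|y_j|$ are bounded, the product up to the end of the
$j$-th signal is
\begin{equation}\label{partial}
\bigl(I+x_jE+O(\vartheta)+o(1)\bigr)\mathcal D_j,\qquad
x_j=\sum_{j'\le j}\delta\mu_{j'}^2y_{j'} .
\end{equation}

We have $\delta\mu_j^2=(1+|d_j|)^{-\eta^2}(1+o(1))$. As $\eta\to0$, $\hat b$
decays rapidly and $h$ is uniformly continuous, the last of the $x_j$ is
\[
x=\lambda^{\varsigma N}h(\theta)\sum_jF(\omega^{\Delta_j})\hat b(d_j)+o(1).
\]
Replacing $\hat b$ by $\mathbf 1_{[0,1]}$ changes this sum by at most $\pi\eps'^2$ in
$L^1(d\theta)$. The new sum equals $F(e^{i\Delta_j\theta})$ on
$(\xi_j,\xi_j+1/\ell)$, and this window contains a full period. So the new sum is
within $\eps'$ of $1$ except on a proportion at most $\eps'/\pi$ of each window. It
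follows that
\[
|x-\lambda^{\varsigma N}h(\theta)|\le\eps/5+o(1)
\]
outside a subset of $(0,\pi)$ of measure at most $4a+5\eps'<\eps$. The last
$\mathcal D_j$ is $I+o(1)$, because the last $|d_j|$ is comparable to $\ell$. This
proves (b), once $\vartheta$ is small and $\ell$ is large.

A product $B$ as in (c) is obtained from \eqref{partial}, or from $I$, by
multiplying on the right by $I+o(1)$. In the second case (c) is clear. In the
first,
\[
\frac B{\mu_j}=\begin{pmatrix}1&x_j\mu_j^{-2}\\0&\mu_j^{-2}\end{pmatrix}
+O(\vartheta)+o(1).
\]
If $d_j>\sqrt\ell$, then $x_j=o(1)$. If $d_j<-\sqrt\ell$, then $x_j=x+o(1)$. If
$|d_j|\le\sqrt\ell$, then $x_j=O(1)$ and $\mu_j^{-2}=O(\sqrt\delta)=o(1)$. In all three
cases (c) follows.

Finally, by \eqref{packet} with frequencies $\pm\xi_j$ and $\pi\pm\xi_j$, each of the
$O(\ell)$ packets contributes $O(\delta/\ell)$ to $p_K$ and to $q_K$. There are
$O(\ell^2)$ nonzero terms, each $O(\eta/(\vartheta\ell))$. With $\vartheta$ fixed,
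Lemma \ref{size} provides arbitrarily large $\ell$ for which (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TS}(ii)]
Since $\liminf\Phi(t)/t=0$, there are decreasing numbers $0<\sigma_i\le2^{-i}$ with
$\Phi(\sigma_i)\le2^{-i}\sigma_i$. Repeating each $\sigma_i$ exactly
$\lceil1/\sigma_i\rceil$ times gives a nonincreasing sequence $b_k\to0$ with
\[
\sum b_k=\infty,\qquad\sum\bigl(b_k^2+\Phi(b_k)\bigr)<\infty .
\]

We use the coordinates $\alpha,f,g,\rho$ of $T_n$. Here
$\alpha=\kappa\omega^{-n}(Q_n-\omega^{-1}Q_{n-1})$, and $Q_n$ is a monic polynomial of
degree $n$ in $\omega+\omega^{-1}$. So $\alpha$ is a nonzero rational function of
$\omega$, and $\rho$ is continuous in $\theta$ outside a finite set.

The $k$-th stage of the construction has three steps.
\begin{enumerate}
\item Choose a continuous $h_k$ that equals the current value of $-\rho$ outside a
set of measure $2^{-k}$. Append the block of Lemma \ref{block} with $h=h_k$,
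$\varsigma=0$ and $\eps=2^{-k-4}/(1+\max|h_k|)$.
\item Append the block with $h=(-1)^ki/20$, $\varsigma=1$ and $\eps=2^{-k-4}$.
\item At the index $N$ following this block, put $p_N=(-1)^kb_k$ and $q_N=0$.
\end{enumerate}
By (a) and the alternating series test, $\sum p_n$ and $\sum q_n$ converge. Also
$p,q\in\ell^\Phi\cap\ell^2$ and $|q_n|<1$. In particular $\prod(1-q_n)$ converges, so
that $\det T_n$ is bounded and $g=O(|\alpha|^{-2})$.

Almost every $\theta$ lies in only finitely many of the exceptional sets and is not
a zero of any of the functions $\alpha$. Fix such a $\theta$, let $k$ be large, and
apply \eqref{update}. By (b), each of the two blocks has $D=1+O(2^{-k})$. After the
first, $\rho=O(2^{-k})$. After the second,
$\rho=(-1)^ki\lambda^N/20+O(2^{-k})$. In the third step
$D=1+\kappa p_N(1+\rho\lambda^{-N})$. Since $\kappa p_N$ is purely imaginary,
\[
\operatorname{Re}D=1+\frac{b_k}{40\sin\theta}+O(2^{-k}).
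\]
This step changes $\rho$ by $O(b_k)$ and $f$ by $O(b_k|g|)$.

Consequently every late block starts with $|\rho|\le1/10$ and has
$|h(\theta)|\le1/10$. By (c), throughout such a block $|\rho|\le1/2$, the modulus of
$\alpha$ is at least one third of its initial value, and $f$ moves by at most
$2\eps$ times the initial value of $|g|$.

Put $\Lambda_k=\prod_{i\le k}(1+b_i/40)$, which tends to infinity. We have shown that
during the $k$-th stage $|\alpha|\ge c(\theta)\Lambda_k$ with $c(\theta)>0$, and that
$f$ moves by $O((2^{-k}+b_k)\Lambda_k^{-2})$. These bounds are summable, because
$b_k/\Lambda_k=40(1/\Lambda_{k-1}-1/\Lambda_k)$. Hence $f$ converges, $g\to0$, and
$|\rho|\le1/2$ from some point on. By \eqref{ratio}, $P_n/Q_n$ converges.
\end{proof}

\section{Concluding Remarks}

The proof of Theorem \ref{TE}(i) applies to any matrix product
$\prod(I+U_nz^n+W_nz^{-n})$ with coefficients in $\ell^{\Phi_1}$. In particular, the
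$SU(1,1)$ nonlinear Fourier series studied in \cite{De} converges almost everywhere
for such coefficients. This removes a logarithm, and the iterated logarithms, from
Menshov's condition.

Some questions remain. Theorem \ref{TA} is an equivalence only under the area
condition. Theorem \ref{TS}(i) shows that this condition cannot be omitted, but we do
not claim that every regular continued fraction satisfies it. We have also not treated
the modified asymptotics that are needed when $\sum p_n$ or $\sum q_n$ diverges.

Finally, we have not shown that Corollary \ref{C2} is sharp. The logarithm in Lemma
\ref{carrier} comes from the interaction of the frequencies $\varphi$ and $-\varphi$,
whereas in Corollary \ref{C2} all entries rotate in the same direction. The bilinear
estimates of Do, Muscalu and Thiele \cite{DMT} suggest that square summability is
enough there.

\end{document}
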